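\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dis}[1]{\langle #1\rangle}
\DeclareMathOperator{\UC}{UC}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Wavelets with bounded uncertainty constants]{Compactly supported orthonormal wavelets of arbitrary smoothness with bounded uncertainty constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chui and Wang proved in 1996 that the uncertainty constants of the Daubechies wavelets tend to infinity with the smoothness. The orthonormal wavelets known to avoid this defect are not compactly supported. We show that compact support is no obstacle. For every $r$ we construct a compactly supported real orthonormal wavelet of class $C^r$ whose uncertainty constant is bounded independently of $r$. The whole family obeys a single subexponential decay estimate. For large $r$ the support has length at most $9.5\,r$, which is less than the Daubechies wavelets need. We also approximate the Meyer wavelets, together with their uncertainty constants, by orthonormal wavelets of class $C^r$ with supports of length $O(r)$. The proofs combine a spectral factorization with controlled phase and bounds for lacunary trigonometric products.
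\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We study the time-frequency localization of \emph{compactly supported orthonormal wavelets}, which are obtained as follows. Put $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$, and write $g^\pi(\xi)=g(\xi+\pi)$ if $g$ is $2\pi$-periodic. A \emph{filter} is a trigonometric polynomial $m$ with real coefficients such that
\[
 m(0)=1,\qquad |m|^2+|m^\pi|^2=1,\qquad m\neq0\ \text{ on }[-\pi/2,\pi/2].
\]
Its \emph{length} is the difference between its largest and its smallest frequency. By a theorem of Mallat \cite{Mal} (see also \cite[Chapter~6]{Dau}), the formulas
\begin{equation}\label{eq:def}
 \hat\ph(\xi)=\prod_{j\geq1}m(2^{-j}\xi),\qquad
 \hat\psi(\xi)=e^{-i\xi/2}\,\overline{m^\pi(\xi/2)}\,\hat\ph(\xi/2)
\end{equation}
define an orthonormal scaling function $\ph$ and a wavelet $\psi$. In particular, the functions $2^{j/2}\psi(2^jx-k)$, $j,k\in\bZ$, form an orthonormal basis of $L^2(\bR)$. Both $\ph$ and $\psi$ are real, and each is supported in an interval whose length is that of $m$. We call $(\ph,\psi)$ a \emph{compactly supported wavelet pair}.

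The usual measure for the localization of a function $f$ is its \emph{uncertainty constant}
\[
 \UC(f)=\Delta(f)\,\Delta(\hat f),\qquad
 \Delta(f)=\inf_{a\in\bR}\frac{\|(x-a)f\|_2}{\|f\|_2}.
\]
Chui and Wang \cite{CW} showed that it tends to infinity with the smoothness for a wide class of orthonormal scaling functions and wavelets, including those of Daubechies and of Battle and Lemari\'e. This raises the question whether compactly supported wavelet pairs can have unbounded smoothness and bounded uncertainty constants.

Two partial answers are known. Novikov \cite{Nov} modified the Daubechies filters so that the \emph{autocorrelation} of $\ph$ stays localized. This controls $|\hat\ph|$, but not the phase of $\hat\ph$. Lebedeva \cite{Leb08,Leb11} obtained bounded uncertainty constants for functions which decay exponentially but are not compactly supported. To our knowledge, the question itself has remained open. Our first theorem settles it.

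We write $A\ll_X B$ if $|A|\leq cB$ with a constant $c$ that depends only on the parameters $X$.

\begin{theorem}\label{thm:main}
Let $0<\gamma<1$. For every $r\in\bN$ there is a compactly supported wavelet pair $(\ph_r,\psi_r)$ of class $C^r$ such that
\begin{equation}\label{eq:main}
 |\ph_r^{(k)}(x)|+|\psi_r^{(k)}(x)|\ll_{k,\gamma}e^{-|x|^\gamma}
 \qquad(x\in\bR,\ 0\leq k\leq r).
\end{equation}
In particular, $\UC(\ph_r)$ and $\UC(\psi_r)$ are bounded independently of $r$. For all large $r$, each of $\ph_r$ and $\psi_r$ is supported in an interval of length $9.5\,r$.
\end{theorem}

\begin{remark}
The linear growth of the support is optimal, since a pair of class $C^r$ needs length at least $2r+1$ \cite[Sections~5.5 and~6.1]{Dau}. So is the range of $\gamma$. Indeed, \eqref{eq:main} with $\gamma=1$ would give in the limit an orthonormal wavelet system generated by an exponentially decaying $C^\infty$ function with bounded derivatives, and there is no such system \cite[Corollary~5.5.3]{Dau}.

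The Daubechies wavelet with support length $2N-1$ has H\"older exponent $(1-\log_43+o(1))N$, see \cite{CC,Vol92}. It therefore needs length $(9.63\ldots+o(1))\,r$ to be of class $C^r$, which is more than in Theorem~\ref{thm:main}. We do not claim that $9.5$ is the best constant. Without any requirement of localization, Daubechies' constant was improved in \cite{Vol95,LZ}.
\end{remark}

Next, we turn to the size of the uncertainty constants. Let $\theta$ be an even $2\pi$-periodic $C^\infty$ function which is nonincreasing on $[0,\pi]$, equals $1$ on $[0,\pi/3]$ and satisfies $\theta+\theta^\pi=1$. Formula \eqref{eq:def} with $m=\sin(\pi\theta/2)$ yields a band-limited \emph{Meyer pair}. We measure the distance to it by the Schwartz norms
\[
 \|f\|_{(k)}=\max_{0\leq l\leq k}\ \sup_{x\in\bR}\,(1+|x|)^k|f^{(l)}(x)|.
\]

\begin{theorem}\label{thm:meyer}
Let $(\ph,\psi)$ be a Meyer pair, $k\in\bN$ and $\eps>0$. There is a constant $C$ such that for every $r\geq k$ some filter of length at most $Cr$ generates a wavelet pair $(\ph_r,\psi_r)$ of class $C^r$ with
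\[
 \|\ph_r-\ph\|_{(k)}+\|\psi_r-\psi\|_{(k)}<\eps.
\]
\end{theorem}

The uncertainty constant is continuous with respect to $\|\cdot\|_{(2)}$. Hence $\UC(\ph_r)$ and $\UC(\psi_r)$ can be kept arbitrarily close to $\UC(\ph)$ and $\UC(\psi)$ for all $r$ at once. Without compact support, this was achieved by the quasispline wavelets of \cite{Leb11}.

Both theorems rest on a bound for \emph{lacunary trigonometric products}. To state it, fix $0<\gamma<1$ and let $\cA$ be the space of all $g=\sum_k g_ke^{-ik\xi}$ with
\[
 \|g\|_\cA=\sum_{k\in\bZ}|g_k|e^{|k|^\gamma}<\infty.
\]
Let $\chi$ be the $2\pi$-periodic indicator function of $[-\pi/2,\pi/2]$, and let $0<\delta<\pi/6$. A \emph{profile of width $\delta$} is a convolution
\[
 \theta(\xi)=(\chi*b)(\xi)=\int_{-\pi}^{\pi}\chi(\xi-t)b(t)\,dt,
\]
where $b\in\cA$ is even and nonnegative, has integral $1$ over a period, and is supported in $[-\delta,\delta]+2\pi\bZ$. Profiles of every width exist, because $\cA$ contains the periodic Gevrey classes of order $s$ for $1<s<1/\gamma$. A profile takes values in $[0,1]$, is at least $1/2$ on $[-\pi/2,\pi/2]$, and vanishes on $[2\pi/3,4\pi/3]$.

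\begin{proposition}\label{prop:product}
Let $\theta$ be a profile of width $\delta$. There are $\lambda>0$ and real cosine polynomials $p_n$ of degree at most $8n+1$, where $n$ runs through the even positive integers, with the following properties.
\begin{enumerate}[\rm(i)]
\item We have $p_n+p_n^\pi=1$, $p_n(0)=1$, and $p_n\to\theta$ in $\cA$.
\item For every $K\geq1$ and all sufficiently large $n$,
\[
 \prod_{j\geq1}\min\bigl\{1,K|p_n(2^{-j}\xi)|\bigr\}\leq(9/|\xi|)^{\lambda n}\qquad(\xi\neq0).
\]
\end{enumerate}
If $\delta$ is small enough, one can take $\lambda=2.53$.
\end{proposition}

In Section~\ref{sec:aux} we turn such polynomials into filters and derive uniform bounds for the resulting wavelets. Proposition~\ref{prop:product} is proved in Section~\ref{sec:products}, and the two theorems in Section~\ref{sec:proofs}.

\begin{remark}
The difficulty lies in the phase. A filter is normally obtained from $|m|^2$ by Fej\'er--Riesz factorization. The logarithm of $|m|^2$ becomes very large in modulus as the smoothness grows, and the phase of the factor is then hard to control (see \cite{KL} for the Daubechies filters). For Theorem~\ref{thm:main} we take $|m|^2=p_n^2(3-2p_n)$. The small factor is now an exact square, and only $3-2p_n$, which stays away from zero, has to be factorized. The map $p\mapsto p^2(3-2p)$ itself is classical, as the filter sharpening of Kaiser and Hamming \cite{KH}.

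For interpolating scaling functions no factorization is needed, and their approximation was studied by Lemari\'e-Rieusset \cite{Lem}. Uniform approximation of continuous orthonormal filters by polynomial ones is due to Lawton \cite{Law}.
\end{remark}

\section{General localization bounds and further auxiliary results}\label{sec:aux}

Since $|k+l|^\gamma\leq|k|^\gamma+|l|^\gamma$, the space $\cA$ is a Banach algebra. Its weight grows subexponentially, so its characters are the evaluations at real points. We may therefore use the holomorphic functional calculus: if $g\in\cA$ and $\Phi$ is holomorphic near $g(\bR)$, then $\Phi(g)\in\cA$. Moreover, $\Phi(g)$ depends continuously on $g\in\cA$, and also on $\Phi$ under uniform convergence near $g(\bR)$.

\begin{proposition}\label{prop:local}
Let $m_n$ be filters with $m_n\to m$ in $\cA$, and let $(\ph_n,\psi_n)$ and $(\ph,\psi)$ be given by \eqref{eq:def}. Assume that $|\hat\ph_n(\xi)|\leq(9/|\xi|)^{s_n}$ with $s_n\to\infty$. Then for each $k\geq0$ there are $C_k,c_k>0$ such that, whenever $s_n\geq k+3$, we have $\ph_n,\psi_n\in C^k$ and
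\begin{equation}\label{eq:decay}
 |\ph_n^{(k)}(x)|+|\psi_n^{(k)}(x)|\leq C_ke^{-c_k|x|^\gamma}.
\end{equation}
Furthermore, $\|\ph_n-\ph\|_{(k)}+\|\psi_n-\psi\|_{(k)}\to0$.
\end{proposition}

\begin{proof}
For $t\geq0$ and $l\geq1$ we have $t^le^{-t^\gamma}\leq(l/(e\gamma))^{l/\gamma}\leq\gamma^{-l/\gamma}\,l!^{1/\gamma}$. The $m_n$ are bounded in $\cA$, and $|m_n|\leq1$. Hence there is a constant $A$ with
\[
 |m_n^{(l)}|\leq A^l\,l!^{1/\gamma}\qquad\text{for all $l\geq0$ and all $n$}.
\]
After enlarging $A$, the same holds for $e^{-i\xi}\,\overline{m_n^\pi}$. Let $f$ be $\ph_n$ or $\psi_n$. By Leibniz' rule and $\prod_jl_j!\leq l!$, the $l$th derivative of any partial product of $\hat f$ is bounded by
\begin{equation}\label{eq:leibniz}
 \sum_{l_1+l_2+\cdots=l}l!\prod_j(2^{-j}A)^{l_j}\,l_j!^{1/\gamma-1}
 \leq A^l\,l!^{1/\gamma}\prod_{j\geq1}\frac1{1-2^{-j}}\leq4A^l\,l!^{1/\gamma}.
\end{equation}
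By the Arzel\`a--Ascoli theorem, this bound passes to $\hat f^{(l)}$.

Now let $s_n\geq k+3$. Then
\begin{equation}\label{eq:dom}
 |\hat f(\xi)|\leq\min\bigl\{1,(18/|\xi|)^{k+3}\bigr\},
\end{equation}
so $f\in C^k$. For $T\geq1$ define $f_T$ by $\hat f_T(\xi)=\hat f(\xi)e^{-\xi^2/T^2}$. From \eqref{eq:dom} and $1-e^{-u^2}\leq|u|$ we get
\begin{equation}\label{eq:smoothing}
 \|f^{(k)}-f_T^{(k)}\|_\infty\ll_k 1/T.
\end{equation}
Put $u(\xi)=\xi^ke^{-\xi^2/T^2}$. Cauchy's formula on circles of radius $1$ gives $\|u^{(j)}\|_1\ll_k j!\,T^{k+1}$ for all $j\geq0$. Together with \eqref{eq:leibniz} and Leibniz' rule, this yields
\[
 |x|^l\,|f_T^{(k)}(x)|\leq\|(\hat fu)^{(l)}\|_1\ll_k T^{k+1}(A+1)^l\,l!^{1/\gamma}.
\]
Let $c=(e(A+1))^{-\gamma}$ and choose $l=\lfloor c|x|^\gamma\rfloor$. As $l!\leq l^l$, we obtain $f_T^{(k)}(x)\ll_k T^{k+1}e^{-c|x|^\gamma}$. In view of \eqref{eq:smoothing}, the choice $T^{k+2}=e^{c|x|^\gamma}$ proves \eqref{eq:decay}.

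Finally, $m_n$ and $m$ are bounded by $1$ and equal to $1$ at the origin. Thus
\begin{equation}\label{eq:cont}
 |\hat\ph_n(\xi)-\hat\ph(\xi)|\leq\sum_{j\geq1}|(m_n-m)(2^{-j}\xi)|\leq|\xi|\,\|m_n'-m'\|_\infty.
\end{equation}
So $\hat\ph_n\to\hat\ph$ and $\hat\psi_n\to\hat\psi$ pointwise. By \eqref{eq:dom} and dominated convergence, the derivatives of $\ph_n$ and $\psi_n$ up to order $k$ converge uniformly. With \eqref{eq:decay} for these orders, this gives convergence in $\|\cdot\|_{(k)}$.
\end{proof}

We come to the construction of filters. Call a pair $(G,Q)$ of real polynomials \emph{admissible} if $G(0)=0$, $G>0$ on $(0,1]$, $Q>0$ on $[0,1]$, and
\begin{equation}\label{eq:adm}
 G(x)^2Q(x)+G(1-x)^2Q(1-x)=1.
\end{equation}
The simplest example is $G(x)=x$, $Q(x)=3-2x$. For $g\in\cA$ we put
\[
 \cP g=\tfrac12g_0+\sum_{k\geq1}g_ke^{-ik\xi}.
\]
This is a bounded operator on $\cA$. If $g$ is real and even, then $\cP g$ has real coefficients and $2\operatorname{Re}\cP g=g$.

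\begin{lemma}\label{lem:factor}
Let $(G,Q)$ be admissible, let $\theta$ be a profile, and let $p_n$ be real cosine polynomials satisfying Proposition~\ref{prop:product}\,{\rm(i)}. Then, for all large $n$,
\[
 m_n=G(p_n)\exp\bigl(\cP\log Q(p_n)\bigr)
\]
is a filter of length at most $(2\deg G+\deg Q)\deg p_n$. We have $|m_n|\leq\min\{1,K|p_n|\}$ with $K$ independent of $n$, and $m_n$ converges in $\cA$ to
\begin{equation}\label{eq:limit}
 G(\theta)\exp\bigl(\cP\log Q(\theta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $\log Q$ is holomorphic near $[0,1]$, which contains the range of $\theta$. Hence, for large $n$, $Q(p_n)$ is positive and $m_n$ is defined. The convergence follows from the functional calculus and the boundedness of $\cP$.

By the Fej\'er--Riesz theorem, $Q(p_n)=|q(e^{-i\xi})|^2$ for a polynomial $q$ of degree at most $\deg Q\deg p_n$ which has no zeros in the closed unit disc and satisfies $q(0)>0$. Then $\log q$ is holomorphic near this disc and real at $0$, and its real part on the circle is $\frac12\log Q(p_n)$. Consequently $\log q(e^{-i\xi})=\cP\log Q(p_n)$. So $m_n=G(p_n)\,q(e^{-i\xi})$ is a trigonometric polynomial with real coefficients, and its length obeys the stated bound.

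We have $|m_n|^2=G(p_n)^2Q(p_n)$ and $p_n^\pi=1-p_n$. Therefore \eqref{eq:adm} gives $|m_n|^2+|m_n^\pi|^2=1$, and also $m_n(0)=G(1)Q(1)^{1/2}=1$. Since $\theta\geq1/2$ on $[-\pi/2,\pi/2]$, there are no zeros of $m_n$ in this interval for large $n$. Lastly, $|m_n|\leq K|p_n|$ holds because $G(0)=0$ and the $p_n$ are uniformly bounded.
\end{proof}

For Theorem~\ref{thm:meyer} we need admissible pairs for which the second factor in \eqref{eq:limit} is close to $1$.

\begin{lemma}\label{lem:sine}
There are admissible pairs $(G_J,Q_J)$ such that $G_J(x)\to\sin(\pi x/2)$ and $Q_J(x)\to1$ uniformly on the complex disc $|x-1/2|\leq1$ as $J\to\infty$.
\end{lemma}

\begin{proof}
Write $\check F(x)=F(1-x)$. We truncate Euler's product and set
\[
 G(x)=G_J(x)=\frac{\pi x}{2}\prod_{j=1}^J\Bigl(1-\frac{x^2}{4j^2}\Bigr).
\]
The zeros of $G$ are even integers and those of $\check G$ are odd integers. Hence $G^2B_1+\check G^2B_2=1$ for some real polynomials $B_1,B_2$. Then $B=(B_1+\check B_2)/2$ satisfies $G^2B+\check G^2\check B=1$. Let $E=1-G^2-\check G^2$, so that $\check E=E$, and put
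\[
 Q=Q_J=1+E+\cdots+E^{L-1}+E^LB.
\]
Then $G^2Q+\check G^2\check Q=(1-E^L)+E^L=1$ for every $L\geq1$. As $J\to\infty$, we have $E\to0$ uniformly on the disc. If $L=L(J)$ is chosen large enough, then $Q_J\to1$ there. In particular, $(G_J,Q_J)$ is admissible for large $J$.
\end{proof}

\section{Estimates for certain lacunary trigonometric products}\label{sec:products}

Our polynomials are built from powers of
\[
 w(t)=W(\sin^2t),\qquad W(v)=\frac{v^2(5v-3)(11v-2)}{18}.
\]
The choice $W(v)=v$ would correspond to the Daubechies filters. Placing further zeros to gain smoothness is a known device \cite{Vol95,LZ}. To estimate the products we follow Gel'fond \cite{Gel}: where a single factor is too large, it is paired with the next one. For wavelets this argument appears in \cite{CC,Vol92}.

For $t\geq0$ put $M(t)=\max_{0\leq s\leq t}|w(s)|$. This function is continuous and nondecreasing.

\begin{lemma}\label{lem:num}
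We have $M(t)<1$ for $t<\pi/2$ and $M(t)=1$ for $t\geq\pi/2$. Moreover,
\begin{align}
 M(t)M(\pi-2t)&\leq0.172^2&&(\pi/6\leq t\leq\pi/3),\label{eq:two}\\
 M\bigl(\tfrac{4\pi}{3}2^{-\tau}\bigr)&\leq0.172^\tau&&(\tau=3,4,\ldots).\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
We have $18W'(v)=v(220v^2-129v+12)$. So the critical points of $W$ in $(0,1]$ are $0.1159\ldots$ and $0.4704\ldots$, with values $0.0013\ldots$ and $-0.0252\ldots$. After the second one, $W$ increases to $W(1)=1$. This proves the first claim. It also gives
\begin{gather*}
 M(\pi/6)=|W(1/4)|=0.00455\ldots<0.172^3,\\
 M(\pi/12)=W\bigl((2-\sqrt3)/4\bigr)=0.000839\ldots<0.172^4.
\end{gather*}
On $[0,2/11]$ we have $0\leq W(v)\leq v^2/3$, and hence $M(t)\leq t^4/3$ for $t\leq\pi/24$. Since $(\pi/24)^4/3<10^{-4}<0.172^5$ and $1/16<0.172$, inequality \eqref{eq:one} follows for all $\tau\geq5$ as well.

For \eqref{eq:two} let $v=\sin^2t\leq3/4$, and note that $0.172^2>0.029$. We may assume that $M(t)>0.026$. Then $v>3/5$ and $M(t)=W(v)$. Furthermore, $\pi-2t\in[\pi/3,\pi/2]$, so the left-hand side of \eqref{eq:two} equals
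\[
 H(v)=W(v)\,W\bigl(4v(1-v)\bigr).
\]
The polynomial $H$ has only real zeros and is positive on $(3/5,3/4]$. Thus $\log H$ is concave on this interval and lies below its tangent at $0.71$. We compute
\[
 H(0.71)=0.02661\ldots,\qquad H'(0.71)/H(0.71)=-0.409\ldots.
\]
As $|v-0.71|\leq0.11$, it follows that $H(v)\leq0.0267\,e^{0.41\cdot0.11}<0.028$.
\end{proof}

In what follows, $\dis\xi\in[0,\pi]$ denotes the distance from $\xi$ to $\pi+2\pi\bZ$. Observe that $\dis{2\xi}=\pi-2\dis\xi$ if $\dis\xi\leq\pi/2$.

\begin{lemma}\label{lem:blocks}
Let $\lambda>0$ and $\rho=2^{-\lambda}$. Suppose that $g:\bR\to[0,1]$ satisfies
\begin{enumerate}[\rm(a)]
\item $g(\xi)g(2\xi)\leq\rho^2$ whenever $\pi/6\leq\dis\xi\leq\pi/3$,
\item $g(\xi)\leq\rho^\tau$ whenever $\dis\xi\leq\frac{4\pi}{3}2^{-\tau}$ with an integer $\tau\geq3$.
\end{enumerate}
Then $\prod_{j\geq1}g(2^{-j}\xi)\leq(9/|\xi|)^\lambda$ for all $\xi\neq0$.
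\end{lemma}

\begin{proof}
We may assume $|\xi|\geq9$. Choose $J\geq1$ with $2\pi/3\leq2^{-J}|\xi|<4\pi/3$, so that $\dis{2^{-J}\xi}\leq\pi/3$. We split the points $2^{-J}\xi,\ldots,2^{-1}\xi$ into consecutive blocks, each of which starts at a point $\zeta$ with $\dis\zeta\leq\pi/3$.

If $\dis\zeta=0$, then $g(\zeta)=0$ by (b) and we are done. Otherwise let $\tau\geq2$ be the integer with $2\pi/3<2^\tau\dis\zeta\leq4\pi/3$, and let the block be $\zeta,2\zeta,\ldots,2^{\tau-1}\zeta$. Since $2^\tau\zeta\equiv\pm2^\tau\dis\zeta\pmod{2\pi}$, we have $\dis{2^\tau\zeta}\leq\pi/3$, and the next block can start there.

A complete block contributes at most $\rho^\tau$, by (a) if $\tau=2$ and by (b) if $\tau\geq3$. The last block may be cut short. If it has $\tau\geq3$, its first factor alone is at most $\rho^\tau$. If it has $\tau=2$, it consists of one factor, which is at most $1$. Hence the product is at most $\rho^{J-1}$, and $2^{J-1}>3|\xi|/(8\pi)>|\xi|/9$.
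\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
We proceed in three steps. First we approximate $\theta$, then we create a zero of high order at $\pi$, and finally we apply Lemma~\ref{lem:blocks}.

\emph{Step 1.} For even $n$ let
\[
 P_n(\xi)=\frac1{Z_n}\int_{-1}^{\cos\xi}W(1-x^2)^n\,dx,\qquad Z_n=\int_{-1}^1W(1-x^2)^n\,dx.
\]
This is a cosine polynomial of degree $8n+1$ with $0\leq P_n\leq1$ and $P_n+P_n^\pi=1$. Since $W(1-x^2)=1+O(x^2)$, we have $1/Z_n\ll n$. Moreover,
\begin{equation}\label{eq:Pn}
 P_n(\pi+z)=\frac1{Z_n}\int_0^zw(s)^n\sin s\,ds
\end{equation}
for all complex $z$. Hence $P_n(\xi)\ll nM(\dis\xi)^n$ for real $\xi$, and in particular $P_n\to\chi$ almost everywhere.

Write $\theta=\chi*b$ and put $f_n=P_n*b$. Then $f_n$ is a cosine polynomial of degree at most $8n+1$ with $f_n+f_n^\pi=1$ and
\begin{equation}\label{eq:real}
 f_n(\xi)\ll nM(\dis\xi+\delta)^n\qquad(\xi\in\bR).
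\end{equation}
The $k$th Fourier coefficient of $f_n$ is at most $2\pi|b_k|$ in modulus and converges to that of $\theta$. Since $b\in\cA$, dominated convergence shows that $f_n\to\theta$ in $\cA$.

We also need a bound for complex arguments. If $|z|\leq2/3$, then $|\sin z|^2\leq\sinh^2(2/3)<0.52$, and so $|w(z)|\leq0.52^2\cdot5.6\cdot7.72/18<2/3$. As $w$ has a zero of order four at the origin, the Schwarz lemma gives $|w(z)|\leq\omega(|z|)$ on this disc, where $\omega(t)=\frac23(3t/2)^4$. By \eqref{eq:Pn},
\begin{equation}\label{eq:complex}
 f_n(\pi+z)\ll n\,\omega(R+\delta)^n\qquad\text{if }|z|\leq R\text{ and }R+\delta\leq2/3.
\end{equation}
The value $R=1/8$ is always allowed, because $\delta<\pi/6$.

\emph{Step 2.} Fix $R>0$ with $R+\delta\leq2/3$ and $\nu\in(0,3/2]$ such that
\begin{equation}\label{eq:eta}
 \eta=\omega(R+\delta)\,(40/R^2)^\nu<1.
\end{equation}
These parameters are specified in Step~3. Let $N=\lceil\nu n\rceil$, and write $f_n(\xi)=F(y)$ with a polynomial $F$ and $y=\cos^2(\xi/2)$. Replacing $\xi$ by $\xi+\pi$ turns $y$ into $1-y$. Let $S$ be the Taylor polynomial of degree $N-1$ of $F(y)(1-y)^{-N}$ at $0$, and define
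\[
 h(y)=(1-y)^NS(y),\qquad p_n(\xi)=F(y)-h(y)+h(1-y).
\]
Then $p_n+p_n^\pi=1$. Since $2N-1\leq8n+1$, the degree of $p_n$ is at most $8n+1$. Both $F(y)-h(y)$ and $h(1-y)$ are divisible by $y^N$. So $p_n$ vanishes to order at least $2N$ at $\pi$, and $p_n(0)=1$.

Every complex $y$ with $|y|\leq R^2/5$ can be written as $y=\sin^2(z/2)$ with $|z|\leq2\arcsin(R/\sqrt5)\leq R$, and then $F(y)=f_n(\pi+z)$. Also $|1-y|\geq1/2$ for such $y$. By \eqref{eq:complex} and Cauchy's estimate, the $j$th coefficient of $S$ is $\ll n\,\omega(R+\delta)^n2^N(5/R^2)^j$. In the strip $|\operatorname{Im}\xi|\leq1$ both $|y|$ and $|1-y|$ are at most $2$. Summing over $j<N$, we obtain
\begin{equation}\label{eq:strip}
 p_n(\xi)-f_n(\xi)\ll n\,\omega(R+\delta)^n(40/R^2)^N\ll_R n\eta^n\qquad(|\operatorname{Im}\xi|\leq1).
\end{equation}
The $k$th Fourier coefficient of $p_n-f_n$ is therefore $\ll_R n\eta^ne^{-|k|}$. Hence $\|p_n-f_n\|_\cA\to0$, which completes the proof of (i).

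\emph{Step 3.} Fix $K\geq1$ and put $g_n=\min\{1,K|p_n|\}^{1/n}$. For (ii) it suffices to show that $g_n$ satisfies (a) and (b) of Lemma~\ref{lem:blocks} for all large $n$. By \eqref{eq:real} and \eqref{eq:strip},
\begin{equation}\label{eq:far}
 g_n(\xi)\leq\max\{M(\dis\xi+\delta),\eta\}+o(1)
\end{equation}
uniformly in $\xi\in\bR$ as $n\to\infty$. Next, \eqref{eq:strip} and \eqref{eq:complex} with radius $1/8$ show that $K|p_n(\pi+z)|\leq1$ for $|z|\leq1/8$ and large $n$. The Schwarz lemma improves this to $K|p_n(\pi+z)|\leq(8|z|)^{2N}$. Thus
\begin{equation}\label{eq:near}
 g_n(\xi)\leq(34\cdot2^{-\tau})^{2\nu}\qquad\text{if }\dis\xi\leq\tfrac{4\pi}{3}2^{-\tau}\text{ and }\tau\geq6.
\end{equation}

For arbitrary $\delta<\pi/6$ we take $R=1/8$ and $\nu$ so small that \eqref{eq:eta} holds. We have $M(\pi/3+\delta)<1$. By \eqref{eq:far} there is $\kappa<1$, independent of $K$, such that $g_n(\xi)\leq\kappa$ for $\dis\xi\leq\pi/3$ and large $n$. For $\tau\geq11$ the bound in \eqref{eq:near} is at most $2^{-\nu\tau}$. So (a) and (b) hold with $\rho=\max\{\kappa^{1/10},2^{-\nu}\}<1$.

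For small $\delta$ we take $R=\delta$ and $\nu=3/2$. Then $\eta\ll\delta^4\delta^{-3}=\delta$, and \eqref{eq:eta} holds. Let $\rho=2^{-2.53}$, which exceeds $0.173$. As $\rho>1/8$, the bound \eqref{eq:near} gives (b) for all $\tau\geq\tau_0$, where $\tau_0$ is an absolute constant. The remaining conditions are (a), and (b) for $3\leq\tau<\tau_0$. By Lemma~\ref{lem:num}, the function $M(\dis\xi)$ satisfies these finitely many conditions with $0.172$ in place of $\rho$. Since $M$ is uniformly continuous and $\eta\ll\delta$, it follows from \eqref{eq:far} that $g_n$ satisfies them with $\rho$, once $\delta$ is small enough and $n$ is large.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the algebra $\cA$ belonging to an exponent $\gamma'\in(\gamma,1)$. Fix a profile so narrow that Proposition~\ref{prop:product} holds with $\lambda=2.53$. Apply Lemma~\ref{lem:factor} with $G(x)=x$ and $Q(x)=3-2x$. For all even $n\geq n_0$ this gives a filter $m_n$ of length at most $24n+3$, and these filters converge in $\cA$. Since $|m_n|\leq\min\{1,K|p_n|\}$, Proposition~\ref{prop:product}\,(ii) shows that Proposition~\ref{prop:local} applies with $s_n=2.53\,n$, if $n_0$ is large enough.

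Given $r$, let $n$ be the least even integer with $n\geq n_0$ and $2.53\,n\geq r+3$. Let $(\ph_r,\psi_r)$ be the pair generated by $m_n$. It is of class $C^r$ and satisfies \eqref{eq:decay} with exponent $\gamma'$ for all $k\leq r$. As $\gamma'>\gamma$, this implies \eqref{eq:main}. If $f$ is $\ph_r$ or $\psi_r$, then $\|f\|_2=1$, and so
\[
 \UC(f)\leq\|xf\|_2\,\|f'\|_2\ll_\gamma1.
\]
Finally, the length of $m_n$ is at most $24r/2.53+O(1)$, and $24/2.53<9.49$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meyer}]
Let $m=\sin(\pi\theta/2)$ generate the Meyer pair, and fix any $\gamma\in(0,1)$. The function $b_0(t)=-\theta'(\pi/2+t)$, $|t|\leq\pi/2$, is even and nonnegative, has integral $1$, and is supported in $[-\pi/6,\pi/6]$. Moreover, $\theta=\chi*b_0$. We compress the support of $b_0$ slightly by a dilation which preserves the integral, and convolve with a narrow even nonnegative bump from $\cA$ of integral $1$. This shows that $\theta$ is a $C^\infty$ limit of profiles $\tilde\theta$.

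For a fixed profile, Lemma~\ref{lem:sine} and the functional calculus give
\[
 \tilde m:=G_J(\tilde\theta)\exp\bigl(\cP\log Q_J(\tilde\theta)\bigr)\longrightarrow\sin(\pi\tilde\theta/2)
 \quad\text{in $\cA$ as }J\to\infty.
\]
Hence there is a sequence of such functions $\tilde m$ which converges to $m$ in $C^\infty$. Each of them satisfies $|\tilde m|\leq1$ and $\tilde m(0)=1$, and vanishes on $\pm[2\pi/3,4\pi/3]$.

Define $(\tilde\ph,\tilde\psi)$ from $\tilde m$ by \eqref{eq:def}. The Fourier transforms of these functions are supported in $[-8\pi/3,8\pi/3]$. Along our sequence they converge uniformly to $\hat\ph$ and $\hat\psi$, by the estimate \eqref{eq:cont}. Their derivatives of each fixed order $l$ stay bounded, by the computation \eqref{eq:leibniz} with $A$ depending on $l$. So they converge in $C^\infty$, and therefore $\tilde\ph\to\ph$ and $\tilde\psi\to\psi$ in the Schwartz space. We fix $\tilde\theta$ and $J$ such that
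\[
 \|\tilde\ph-\ph\|_{(k)}+\|\tilde\psi-\psi\|_{(k)}<\eps/2.
\]

Now apply Proposition~\ref{prop:product} to $\tilde\theta$, and Lemma~\ref{lem:factor} with the pair $(G_J,Q_J)$. We obtain $\lambda>0$ and filters $m_n\to\tilde m$ of length $O(n)$, to which Proposition~\ref{prop:local} applies with $s_n=\lambda n$. Hence there is $n_0$ such that, for all even $n\geq n_0$, the two functions generated by $m_n$ are within $\eps/4$ of $\tilde\ph$ and $\tilde\psi$, respectively, in the norm $\|\cdot\|_{(k)}$. Given $r\geq k$, take the least even $n\geq n_0$ with $\lambda n\geq r+3$. The pair generated by $m_n$ is then of class $C^r$ and satisfies the required inequality, and $m_n$ has length at most $Cr$ with $C$ independent of $r$.
\end{proof}

\end{document}
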